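\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmWrap}{Theorem~\ref{thm:Wrap}}
\newtheorem*{thmCut}{Theorem~\ref{thm:Cut}}
\newtheorem*{thmNat}{Theorem~\ref{thm:Nat}}
\newtheorem*{thmDehn}{Theorem~\ref{thm:Dehn}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\wrap}{\operatorname{wrap}}
\newcommand{\AKh}{\mathit{AKh}}

\title[Wrapping number and double-branched covers]{On the wrapping number and the double-branched cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

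\begin{document}

\begin{abstract}
Grigsby and Wehrli showed that cutting an annular link along a meridional disk picks out a summand of the spectral sequence from its Khovanov homology to the Floer homology of its double-branched cover. This summand is trivial if some other meridional disk meets the link in fewer points. We prove that the existence of such a disk is decided by the fundamental group of the cover together with its involution: the wrapping number is the least $r$ such that the axis lies in a finitely generated subgroup of the $\pi$--orbifold group whose first homology mod $2$ is spanned by $r$ meridians. This follows from a version of Dehn's lemma that counts intersections with a tangle. We do not settle Grigsby's conjecture that annular Khovanov homology detects the wrapping number; our result replaces the topological side of that conjecture by an algebraic one.
\end{abstract}
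\maketitle

\section{Introduction}

Let $\bL \subset A\times I$ be a link in a thickened annulus. Its \emph{wrapping number}, $\wrap(\bL)$, is the least number of points in which it meets a meridional disk of the solid torus $A \times I$. The boundary of such a disk will be called the \emph{axis} and denoted $\gamma$. All homology groups in this paper have coefficients in $\Z_2$ unless we indicate otherwise.

Building on work of Ozsv\'ath--Szab\'o \cite{OS} and Roberts \cite{Rob}, Grigsby and Wehrli \cite{GW1,GW2} attach to $\bL$ a filtered complex, $\cF(\bL)$. Its spectral sequence runs from the annular Khovanov homology \cite{APS} of (the mirror of) $\bL$ to the sutured Floer homology of the double-branched cover, $\bS(A\times I,\bL)$. If $\bL$ is cut along a meridional disk to form an $n$--balanced tangle, $T\subset D\times I$, then the corresponding complex, $\cF(T)$, is a summand of $\cF(\bL)$, and its $E^2$ page vanishes when $\wrap(\bL)<n$. Grigsby has conjectured the converse (see \cite{Mar}): the largest annular grading in which $\AKh(\bL)$ is nonzero should equal $\wrap(\bL)$. The following is known.
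\begin{itemize}
\item The analogous conjecture for the Kauffman bracket, due to Hoste--Przytycki \cite{HP}, was recently disproved by Ren \cite{Ren}.
\item Xie--Zhang \cite{XZ} bound the largest annular grading from below by the minimum of $2g(S)+|S\cap \bL|$ over oriented surfaces $S$, of any genus, bounded by $\gamma$.
\item Martin \cite{Mar} verifies the conjecture for families of links on which this bound is far from sharp.
\end{itemize}

The difficulty is that Floer homology measures a Thurston norm, while the wrapping number refers only to disks. For instance, the $k$--fold iterated Whitehead pattern has wrapping number $2^k$ by \cite{Sch}, but its axis bounds a genus one surface that misses the link. The Thurston norm has an algebraic description, because Gabai \cite{Gab} showed that it can be computed with singular surfaces. Our aim is to give an algebraic description of the wrapping number, in terms of the same double-branched cover.

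Let $G(\bL)$ be the \emph{$\pi$--orbifold group} \cite{BZ}, the quotient of $\pi_1((A\times I)-\bL)$ by the squares of the meridians. It is the extension of $\pi_1(\bS(A\times I,\bL))$ by the covering involution. We call the conjugates of meridians in $G(\bL)$ \emph{reflections}. We prove:

\begin{thmWrap}[Wrapping]
For a link $\bL\subset A\times I$ and an integer $r\geq 0$, the following are equivalent.
\begin{enumerate}
\item $\wrap(\bL)\leq r$.
\item The axis is a product of at most $r$ reflections in $G(\bL)$.
\item The axis lies in a subgroup of $G(\bL)$ generated by at most $r$ reflections.
\item The axis lies in a finitely generated subgroup $H\subset G(\bL)$ such that $H_1(H)$ is spanned by at most $r$ reflections belonging to $H$.
\end{enumerate}
\end{thmWrap}

Condition (3) places no bound on the length of the axis as a word in the $r$ reflections, and condition (4) places no bound on the number of generators of $H$. We obtain a group-theoretic vanishing criterion for the spectral sequence, and a naturality statement for the wrapping number.

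\begin{thmCut}[Cutting]
If $\bL$ satisfies condition (4) above, then $\AKh(\bL)$ vanishes in every annular grading $k$ with $|k|>r$. If, moreover, $\bL$ is the closure of an $n$--balanced tangle $T$ with $n>r$, then $E^i(\cF(T))=0$ for all $i\geq 2$.
\end{thmCut}

\begin{thmNat}[Naturality]
Let $\bL\subset A\times I$ be a link.
\begin{enumerate}
\item If $\bL'\subset A\times I$ is a link and some meridional homomorphism $G(\bL')\to G(\bL)$ carries axis to axis, up to conjugacy and inversion, then $\wrap(\bL)\leq\wrap(\bL')$.
\item If $S\subset B^3$ is a link or tangle with $r$ components and the axis of $\bL$ lies in the image of a meridional homomorphism $G(B^3,S)\to G(\bL)$, then $\wrap(\bL)\leq r$.
\end{enumerate}
\end{thmNat}

Here a homomorphism is \emph{meridional} if it sends each reflection to a reflection or to the identity. For tangles whose strands are simultaneously boundary-parallel, we also obtain a formula for the size of a smallest cut in terms of a single word (Theorem~\ref{thm:Word}).

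All of these results come from the following extension of Dehn's lemma. A \emph{branching pair} (Definition~\ref{defn:pair}) is a $3$--manifold together with a $1$--manifold along which it has a double-branched cover.

\begin{thmDehn}
Let $(Y,T)$ be a branching pair and $\gamma\subset\partial Y-T$ a simple closed curve. Suppose that $\gamma$ lies in a finitely generated subgroup $H$ of the $\pi$--orbifold group $G(Y,T)$, and that $H_1(H)$ is spanned by at most $r$ reflections belonging to $H$. Then $\gamma$ bounds a properly embedded disk meeting $T$ transversely in at most $r$ points.
\end{thmDehn}

The proof uses the tower construction of Papakyriakopoulos \cite{Pap}, with double covers as in Shapiro--Whitehead \cite{SW}. The use of mod $2$ homology to control the boundary at the top of a tower also appears in work of Agol--Culler--Shalen \cite{ACS}. Exchanging a subdisk of least weight is familiar from Meeks--Yau \cite{MY} and Jaco--Rubinstein \cite{JR}, and equivariant forms of Dehn's lemma, which concern the case $r=0$, are proved in \cite{MY} and \cite{GL}. What we add is that the tower can be built on any singular $2$--complex with $H_1=0$, that its covers may be branched along parts of $T$, and that a count of intersections with $T$ can be extracted at the top and carried down.

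We emphasize that Grigsby's conjecture remains open. Theorem~\ref{thm:Wrap} shows that a proof would not have to construct a disk, only a subgroup (Remark~\ref{rmk:Conj}).

The remaining sections are arranged as follows.
\begin{itemize}
\item Section~\ref{sec:Notation} contains definitions and the results we quote.
\item In Section~\ref{sec:Descent}, we show that disks descend through double-branched covers without acquiring new intersections with the tangle.
\item In Section~\ref{sec:Tower}, we construct the tower and prove Theorem~\ref{thm:Dehn}.
\item In Section~\ref{sec:Wrap}, we deduce Theorems~\ref{thm:Wrap}, \ref{thm:Cut}, \ref{thm:Nat}, and \ref{thm:Word}.
\end{itemize}

\section{Definitions and Notation Conventions}\label{sec:Notation}

We write $D$ for a disk, $A$ for an annulus, and $I$ for $[0,1]$. As is usual in dimension three, we pass freely between the smooth and piecewise linear categories.

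\begin{definition}\label{defn:pair}
A \emph{branching pair}, $(Y,T)$, consists of a compact, connected, oriented $3$--manifold $Y$ and a compact, properly embedded $1$--manifold $T\subset Y$, possibly empty, such that some class $\epsilon\in H^1(Y-T)$ takes the value $1$ on every meridian of $T$.
\end{definition}

A tangle in a ball is a branching pair, since its meridians form a basis for the first homology of its complement. So is a link in $A\times I\subset S^3$: take $\epsilon$ to be the mod $2$ linking number with the link.

\begin{definition}\label{defn:group}
The \emph{$\pi$--orbifold group}, $G(Y,T)$, is the quotient of $\pi_1(Y-T)$ by the normal closure of the squares of the meridians of $T$. A \emph{reflection} is an element of $G(Y,T)$ conjugate to a meridian. A homomorphism between two such groups is \emph{meridional} if the image of each reflection is a reflection or the identity.
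\end{definition}

\begin{definition}\label{defn:ranks}
For $g\in G(Y,T)$, let
\begin{itemize}
\item $\ell(g)$ be the least $r$ such that $g$ is a product of $r$ reflections,
\item $\rho(g)$ be the least $r$ such that $g$ lies in a subgroup generated by $r$ reflections, and
\item $\rho_2(g)$ be the least $r$ such that $g$ lies in a finitely generated subgroup $H$ for which $H_1(H)$ is spanned by the classes of $r$ reflections belonging to $H$.
\end{itemize}
For a simple closed curve $\gamma\subset\partial Y-T$, let $w(\gamma)$ be the least value of $|F\cap T|$ over properly embedded disks $F\subset Y$ transverse to $T$ with $\partial F=\gamma$. In each case, the minimum of the empty set is $\infty$.
\end{definition}

The first three quantities are unchanged by conjugation and inversion, so they make sense for an unbased, unoriented curve.

\begin{lemma}\label{lem:easy}
$\rho_2(\gamma)\leq\rho(\gamma)\leq\ell(\gamma)\leq w(\gamma)$.
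\end{lemma}

\begin{proof}
A disk meeting $T$ in $r$ points expresses its boundary as a product of $r$ conjugates of meridians. A product of $r$ reflections lies in the subgroup they generate, and generators of a group span its first homology.
\end{proof}

\begin{notation}
For a link $\bL\subset A\times I$ we write $G(\bL):=G(A\times I,\bL)$. If $\gamma$ is the axis, then $\wrap(\bL)=w(\gamma)$. An \emph{$n$--balanced tangle}, $T\subset D\times I$, has $n$ endpoints on each of $D\times\{0\}$ and $D\times\{1\}$ and none on $\partial D\times I$. We write $w(T):=w(\partial D\times\{\frac12\})$.
\end{notation}

We will use the following known facts.
\begin{enumerate}
\item[(F1)] If $M$ is a compact, oriented $3$--manifold, then the sum of the genera of the components of $\partial M$ is at most $\dim H_1(M)$. This is a standard consequence of Lefschetz duality.
\item[(F2)] \cite{APS,Rob} Annular Khovanov homology, with its annular grading $k$, is an isotopy invariant. If a diagram meets a radial arc of $A$ in $m$ points, then its chain complex is supported in the gradings $|k|\leq m$. Hence $\AKh(\bL)$ vanishes for $|k|>\wrap(\bL)$.
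\item[(F3)] \cite[Thm.~3.1]{GW1} (see also \cite{GW2}) If $\bL$ is the closure of an $n$--balanced tangle $T$, then $\cF(T)$ is filtered quasi-isomorphic to a direct summand of $\cF(\bL)$. The $E^2$ page of this summand is the annular Khovanov homology of (the mirror of) $\bL$ in an annular grading $k$ with $|k|=n$.
\end{enumerate}

\section{Descending Through a Double-Branched Cover}\label{sec:Descent}

Let $(N,T)$ be a branching pair and $\phi\in H^1(N-T)$ a nonzero class. Let $Z\subset T$ be the union of the components on whose meridians $\phi$ is nonzero. Then $\phi$ extends over $N-Z$, and so determines a connected double cover
\[p\colon Y'\longrightarrow N,\]
branched along $Z$. We allow $Z=\emptyset$. We set
\[T':=p^{-1}(T-Z),\]
so that the branch locus is \emph{not} part of $T'$.

\begin{definition}
We call $(Y',T')$ the \emph{cover of $(N,T)$ associated to $\phi$}, and we denote its covering involution by $\sigma$.
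\end{definition}

\begin{lemma}\label{lem:pair}
$(Y',T')$ is a branching pair.
\end{lemma}

\begin{proof}
The class $p^*\epsilon$ takes the value $1$ on the meridians of $T'$. A meridian of $p^{-1}(Z)$ covers a meridian of $Z$ twice, so $p^*\epsilon$ vanishes on it. Hence $p^*\epsilon$ extends over $Y'-T'$.
\end{proof}

\begin{proposition}\label{prop:Descent}
Let $\gamma\subset\partial N-T$ be a simple closed curve, and suppose that $p$ maps a simple closed curve $\gamma'\subset\partial Y'$ homeomorphically onto $\gamma$. Then $w(\gamma)\leq w(\gamma')$, where the two sides are computed in $(N,T)$ and $(Y',T')$, respectively.
\end{proposition}

\begin{proof}
We may assume that $r=w(\gamma')$ is finite. Note that $\gamma'\cap\sigma\gamma'=\emptyset$ and $\sigma T'=T'$. Call a properly embedded disk $F\subset Y'$ with $\partial F=\gamma'$ \emph{good} if
\begin{itemize}
\item $F$ is transverse to $T'$ and $|F\cap T'|\leq r$, and
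\item $F$ is transverse to $\sigma F$, and $F\cap\sigma F\cap T'=\emptyset$.
\end{itemize}
For a good disk, $F\cap\sigma F$ is a finite union of circles in the interior of $Y'$.

\emph{Good disks exist.} Begin with a disk $F$ realizing $w(\gamma')$ and transverse to the fixed set, $p^{-1}(Z)$. Near a point of $F\cap p^{-1}(Z)$ there are coordinates in which $\sigma(x,y,z)=(-x,-y,z)$ and $F$ is the graph of a function $u(x,y)$ with $u(0)=0$. Tilt $F$ slightly so that $du(0)\neq 0$. Then $F$ and $\sigma F$ are transverse near this point. Away from these finitely many points, $p|_F$ is an immersion, and a small perturbation makes it self-transverse with no double point on $T$. The perturbation lifts to $Y'$ and produces a good disk.

Now choose a good disk $F$ for which $F\cap\sigma F$ has as few circles as possible. We claim that there are none.

Suppose otherwise. Each circle of $F\cap\sigma F$ bounds a subdisk of $F$ and a subdisk of $\sigma F$. Among all of these subdisks, choose one, $E$, meeting $T'$ in as few points as possible. Passing to a smaller subdisk cannot increase this number, so we may assume that the interior of $E$ contains no circle of $F\cap\sigma F$. After applying $\sigma$ if necessary, we may also assume that $E\subset\sigma F$. Thus, with $c=\partial E$,
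\[E\cap F=c,\qquad \sigma E\cap\sigma F=\sigma c.\]
Let $E'\subset F$ be the disk bounded by $c$, and let $R=F-\operatorname{Int}(E')$ be the complementary annulus.

Take a thin product neighborhood of $E$ meeting $F$ in a vertical annulus and $T'$ in vertical arcs. In it, let $E^+$ be a nearby parallel copy of $E$ on the side where $R$ lies. Then $E^+$ is disjoint from $\sigma F$, and it meets $F$ only in $\partial E^+$, a curve in $R$ parallel to $c$. Let $R^-\subset R$ be the annulus between $\gamma'$ and $\partial E^+$, and set
\[F_1:=R^-\cup E^+.\]
This is an embedded disk bounded by $\gamma'$. By the choice of $E$,
\[|F_1\cap T'|=|F\cap T'|-|E'\cap T'|+|E\cap T'|\leq r.\]

We determine $F_1\cap\sigma F_1$ from the following three observations.
\begin{enumerate}
\item Since $E^+\cap\sigma F=\emptyset$, both $E^+\cap\sigma R^-$ and $\sigma E^+\cap R^-$ are empty.
\item $E^+\cap\sigma E^+=\emptyset$, provided that $E^+$ is close enough to $E$. Indeed, $E\cap\sigma E\subset c\cap\sigma c$. If $\sigma c\neq c$, then $E$ and $\sigma E$ are disjoint and the assertion is clear. If $\sigma c=c$, then $\sigma E=E'$, and we need only look in a small $\sigma$--invariant tubular neighborhood of $c$. The surfaces $F=R\cup\sigma E$ and $\sigma F=\sigma R\cup E$ cut this neighborhood into four sectors. There $E^+$ lies in the closed sector between $R$ and $E$, and $\sigma E^+$ lies in the closed sector between $\sigma R$ and $\sigma E$. These two sectors are opposite, so they meet only in $c$, which $E^+$ misses.
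\item Since $\partial R^-$ misses $\sigma F$ and $\partial(\sigma R^-)$ misses $F$, the set $R^-\cap\sigma R^-$ is a union of entire circles of $F\cap\sigma F$. It does not contain $c$.
\end{enumerate}
After its corner is rounded, $F_1$ is therefore a good disk with fewer circles of intersection than $F$. This contradiction proves the claim.

Since $F\cap\sigma F=\emptyset$, the disk $F$ misses the fixed set and $p$ embeds it in $N$. Its image is bounded by $\gamma$, misses $Z$, and meets $T-Z$ transversely in $|F\cap T'|\leq r$ points.
\end{proof}

\section{Dehn's Lemma for Branching Pairs}\label{sec:Tower}

Proposition~\ref{prop:Descent} allows us to look for a disk after passing to a cover. In this section we alternate between passing to covers and passing to submanifolds until the disk appears in the boundary.

\subsection{Background and statement of theorem}

The following objects take the place of the singular disks in the classical Dehn lemma.

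\begin{definition}\label{defn:marked}
Let $(Y,T)$ be a branching pair and $\gamma\subset\partial Y-T$ a simple closed curve. A \emph{singular complex of weight at most $r$} for $(Y,T,\gamma)$ is a piecewise linear map $f\colon X\to Y$, where $X$ is a finite, connected $2$--complex, satisfying:
\begin{enumerate}
\item $H_1(X)=0$;
\item $f$ maps some circle $C\subset X$ homeomorphically onto $\gamma$;
\item $V:=f^{-1}(T)$ is finite, $f(V)\subset\operatorname{Int}(Y)$, and each $v\in V$ has a neighborhood in $X$ that is an open disk;
\item for each $v\in V$, the image of a small loop $\lambda_v$ about $v$ winds $\pm1$ or $\pm2$ times around $T$ in a small ball about $f(v)$; we call $v$ \emph{simple} or \emph{double} accordingly;
\item at most $r$ points of $V$ are simple.
\end{enumerate}
\end{definition}

No restriction is placed on the number of double points.

\begin{theorem}\label{thm:Dehn}
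Let $(Y,T)$ be a branching pair and $\gamma\subset\partial Y-T$ a simple closed curve. Suppose that $\gamma$ lies in a finitely generated subgroup $H\subset G(Y,T)$, and that $H_1(H)$ is spanned by at most $r$ reflections belonging to $H$. Then $\gamma$ bounds a properly embedded disk meeting $T$ transversely in at most $r$ points. Consequently,
\[\rho_2(\gamma)=\rho(\gamma)=\ell(\gamma)=w(\gamma).\]
\end{theorem}

We first put the hypothesis in geometric form.

\begin{lemma}\label{lem:complex}
Under the hypotheses of Theorem~\ref{thm:Dehn}, there is a singular complex of weight at most $r$ for $(Y,T,\gamma)$.
\end{lemma}

\begin{proof}
Place the basepoint on $\gamma$. Let $m_1,\ldots,m_{s}\in H$, with $s\leq r$, be reflections spanning $H_1(H)$, and let $h_1=\gamma,h_2,\ldots,h_t$ generate $H$.

Let $X_1$ be the wedge of $t$ circles and $s$ arcs, with a disk attached at one of its boundary points to the free end of each arc. Map the $i$th circle to a loop in $Y-T$ representing $h_i$, using the curve $\gamma$ itself when $i=1$. Map the $j$th disk to a small meridian disk of $T$, and the $j$th arc to a path in $Y-T$, in such a way that the resulting based meridian represents $m_j$.

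The kernel of $H\to H_1(H)$ is generated by squares. So, for each $i$, there is a word
\[W_i=h_i^{-1}\cdot(\text{a word in the } m_j)\cdot(\text{a product of squares of words in } h_1,\ldots,h_t)\]
representing the identity of $G(Y,T)$. In $\pi_1(Y-T)$, the corresponding loop is a product of conjugates of squares of meridians and their inverses. It therefore extends to a map of a planar surface into $Y-T$, each of whose other boundary components runs twice around a small meridian. Cap off each of these with a disk mapping onto a meridian disk as a double cover branched at its center. We obtain a map of a disk meeting $T$ only in double points.

Attach one such disk to $X_1$ along each $W_i$, and call the result $f\colon X\to Y$. All maps may be chosen piecewise linear. The simple points are the centers of the $s$ disks of $X_1$, and conditions (2)--(5) hold by construction. Finally, $H_1(X_1)$ is spanned by the $t$ circles, and $W_i$ is homologous mod $2$ to the $i$th circle, so $H_1(X)=0$.
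\end{proof}

\subsection{The top of the tower}

\begin{lemma}\label{lem:top}
Let $(N,T)$ be a branching pair in which $T$ is a union of arcs, and suppose that $H_1(N-T)$ is spanned by at most $r$ meridians. Then every component of $\partial N$ is a sphere meeting $T$ in at most $2r$ points. In particular, $w(\gamma)\leq r$ for every simple closed curve $\gamma\subset\partial N-T$.
\end{lemma}

\begin{proof}
The group $H_1(N)$ is the quotient of $H_1(N-T)$ by the meridians, so it vanishes. By (F1), $\partial N$ is a union of spheres.

Form a graph, $\Gamma$, with a vertex for each of these spheres and an edge for each arc of $T$. The boundary of the exterior of $T$ is obtained by tubing the spheres together along the arcs, so its total genus is $\dim H_1(\Gamma)$. Applying (F1) to the exterior gives
\[\dim H_1(\Gamma)\leq r.\]

The meridians around the points of $T$ on any one sphere sum to zero in $H_1(N-T)$. Evaluating $\epsilon$ on this sum shows that every vertex of $\Gamma$ has even degree. Hence the edges of $\Gamma$ can be partitioned into embedded cycles. A vertex of degree $2d$ lies on exactly $d$ of these cycles, and edge-disjoint cycles are linearly independent in $H_1(\Gamma)$. Thus $d\leq r$.

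A simple closed curve in $\partial N-T$ cuts one of the spheres into two disks, one of which contains at most $r$ points of $T$. Push the interior of this disk into $N$, using a collar of $\partial N$ in which $T$ is vertical.
\end{proof}

\subsection{Lifting a singular complex}

Let $f\colon X\to Y$ be a singular complex of weight at most $r$ for $(Y,T,\gamma)$. Say that a triangulation of $X$ is \emph{adapted} to $f$ if the points of $V$ are vertices and the images of the open simplices of $X$ are the open cells of a cell decomposition of $K:=f(X)$. Any triangulation for which $f$ is simplicial and $T$ is a subcomplex is adapted. Given an adapted triangulation, let $c(f)$ be the number of cells of $K$. This is at most the number of simplices of $X$.

Choose a triangulation of $Y$ containing $K$ and $T$ as subcomplexes, and let $N$ be the second derived neighborhood of $K$. Then $N$ is a compact, connected $3$--manifold which deformation retracts to $K$, and $\gamma\subset\partial N$. The intersection $T_N:=T\cap N$ consists of one properly embedded arc through each point of $f(V)$. Restricting $\epsilon$ shows that $(N,T_N)$ is a branching pair.

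\begin{lemma}\label{lem:lift}
At least one of the following holds.
\begin{enumerate}
\item $H_1(N-T_N)$ is spanned by at most $r$ meridians.
\item There is a nonzero class $\phi\in H^1(N-T_N)$, with associated cover $(Y',T')$, such that $f$ lifts to a singular complex $f'\colon X\to Y'$ of weight at most $r$ for $(Y',T',f'(C))$. The given triangulation of $X$ is adapted to $f'$, and $c(f')>c(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $H_1(X)=0$, the loops $\lambda_v$ span $H_1(X-V)$. The map
\[f_*\colon H_1(X-V)\longrightarrow H_1(N-T_N)\]
sends $\lambda_v$ to a meridian if $v$ is simple and to zero if $v$ is double. So (1) holds if $f_*$ is surjective.

Otherwise, choose $\phi\neq0$ vanishing on the image of $f_*$. Let $p\colon Y'\to N$ and $Z\subset T_N$ be as in Section~\ref{sec:Descent}. The restriction of $f$ to the connected space $X-V$ lifts to $Y'$. A small punctured disk about a point $v\in V$ is connected, so its lift lies in a single component of the preimage of a small ball about $f(v)$. That component contains exactly one point over $f(v)$. Hence the lift extends to a piecewise linear map $f'\colon X\to Y'$.

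If $f(v)\in Z$, then $f'(v)\notin T'$. If $f(v)\notin Z$, then $p$ is a homeomorphism of pairs near $f'(v)$, so $v$ has the same type for $f'$ as for $f$. Also, $f'(C)$ is a simple closed curve in $\partial Y'$ which $p$ maps homeomorphically onto $\gamma$. Thus $f'$ is a singular complex of weight at most $r$.

The set $K\cap Z$ consists of $0$--cells, so the cell decomposition of $K$ lifts to $p^{-1}(K)$. The map $f'$ sends each open simplex onto one of the lifted cells, so the triangulation is adapted to $f'$. Writing $K':=f'(X)$, the surjection $p\colon K'\to K$ maps open cells homeomorphically to open cells. Hence $c(f')\geq c(f)$, with equality only if $p\colon K'\to K$ is a homeomorphism.

Suppose that equality holds. Then $p$ has a section over $K$, and so $\phi$ vanishes on every loop in $K-T_N$.

We claim that each arc of $T_N$ has a meridian lying in $K-T_N$. Let $y=f(v)$ be the point of $K$ on this arc. The link of $y$ in $Y$ is a sphere meeting $T$ in two points, and the link of $y$ in $K$ is a graph $\Lambda$ in the annulus complementary to these points. Radial projection of $f(\lambda_v)$ gives a loop in $\Lambda$ with nonzero winding number in the annulus. Since $H_1(\Lambda;\Z)$ is generated by embedded cycles, some embedded cycle of $\Lambda$ has nonzero winding number. Such a cycle is a core of the annulus, hence a meridian. This proves the claim.

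It follows that $\phi$ vanishes on all meridians, so $Z=\emptyset$ and $p$ is an unbranched double cover of $N$. It has a section over the deformation retract $K$, so it is trivial. This contradicts $\phi\neq0$. Therefore $c(f')>c(f)$.
\end{proof}

\subsection{Proof of Dehn's lemma for branching pairs}

\begin{proof}[Proof of Theorem~\ref{thm:Dehn}]
Set $(Y_0,T_0,\gamma_0)=(Y,T,\gamma)$. Lemma~\ref{lem:complex} provides a singular complex $f_0\colon X\to Y_0$ of weight at most $r$. Fix a triangulation of $X$ adapted to it.

Given $f_i\colon X\to Y_i$, form the neighborhood $N_i$ of its image and apply Lemma~\ref{lem:lift}. If (1) holds, stop. If not, we obtain a cover $(Y_{i+1},T_{i+1})$ of $(N_i,T_i\cap N_i)$, which is a branching pair by Lemma~\ref{lem:pair}, together with a lift $f_{i+1}$ and a curve $\gamma_{i+1}=f_{i+1}(C)$. The integers $c(f_i)$ increase strictly and are bounded by the number of simplices of $X$, so the process stops at some stage $j$.

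By Lemma~\ref{lem:top}, $\gamma_j$ bounds a properly embedded disk in $N_j$ meeting $T_j$ in at most $r$ points. Since $\gamma_j\subset\partial Y_j$, this disk is also properly embedded in $Y_j$. If $j>0$, Proposition~\ref{prop:Descent} gives a disk in $N_{j-1}\subset Y_{j-1}$, bounded by $\gamma_{j-1}$ and meeting $T_{j-1}$ in at most $r$ points. Repeating this step, we arrive at the required disk in $Y$.

Thus $w(\gamma)\leq\rho_2(\gamma)$, and the remaining assertion follows from Lemma~\ref{lem:easy}.
\end{proof}

\begin{remark}
The same equalities hold if $\ell$, $\rho$, and $\rho_2$ are defined using meridians in $\pi_1(Y-T)$. Lemma~\ref{lem:easy} is unchanged, and none of these quantities can increase under the projection to $G(Y,T)$.
\end{remark}

\section{The Wrapping Number and the Spectral Sequence}\label{sec:Wrap}

We now specialize Theorem~\ref{thm:Dehn} to links in $A\times I$ and balanced tangles in $D\times I$.

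\begin{theorem}[Wrapping]\label{thm:Wrap}
If $\bL\subset A\times I$ is a link with axis $\gamma$, then, in $G(\bL)$,
\[\wrap(\bL)=\ell(\gamma)=\rho(\gamma)=\rho_2(\gamma).\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:Dehn} to the branching pair $(A\times I,\bL)$.
\end{proof}

\begin{theorem}[Cutting]\label{thm:Cut}
Let $\bL\subset A\times I$ be a link whose axis satisfies $\rho_2(\gamma)\leq r$. Then $\AKh(\bL)$ vanishes in every annular grading $k$ with $|k|>r$. If, moreover, $\bL$ is the closure of an $n$--balanced tangle $T$ with $n>r$, then $E^i(\cF(T))=0$ for all $i\geq2$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:Wrap}, $\bL$ and its mirror have wrapping number at most $r$. The first statement follows from (F2), and the second from (F2) and (F3).
\end{proof}

\begin{remark}\label{rmk:Conj}
In view of Theorem~\ref{thm:Wrap}, Grigsby's conjecture is equivalent to the converse of the first statement of Theorem~\ref{thm:Cut}: if $\AKh(\bL)$ vanishes for $|k|>r$, then the axis lies in a finitely generated subgroup whose first homology is spanned by at most $r$ reflections. We do not know how to produce such a subgroup from the Khovanov complex.
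\end{remark}

\begin{theorem}[Naturality]\label{thm:Nat}
Let $\bL\subset A\times I$ be a link.
\begin{enumerate}
\item If $\bL'\subset A\times I$ is a link and some meridional homomorphism $G(\bL')\to G(\bL)$ carries axis to axis, up to conjugacy and inversion, then $\wrap(\bL)\leq\wrap(\bL')$.
\item If $S\subset B^3$ is a link or tangle with $r$ components and the axis of $\bL$ lies in the image of a meridional homomorphism $G(B^3,S)\to G(\bL)$, then $\wrap(\bL)\leq r$.
\end{enumerate}
\end{theorem}

\begin{proof}
A meridional homomorphism cannot increase $\ell$, so (1) follows from Theorem~\ref{thm:Wrap}. For (2), the group $G(B^3,S)$ is finitely generated, and its first homology is spanned by one meridian from each component of $S$. Its image, $H$, is therefore finitely generated, and $H_1(H)$ is spanned by at most $r$ reflections in $H$. Hence $\wrap(\bL)=\rho_2(\gamma)\leq r$.
\end{proof}

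For example, if $\wrap(\bL)\geq2$, then the axis lies in no meridional image of the $\pi$--orbifold group of a knot in $S^3$, however many generators that group requires.

\subsection{Untangled tangles}

Call an $n$--balanced tangle \emph{untangled} if it consists of $n$ arcs which are simultaneously parallel into the boundary of the ball $D\times I$. Braids are examples, but an arc of an untangled tangle may also have both endpoints on the same end of $D\times I$. The group of an untangled tangle is the universal Coxeter group
\[G(D\times I,T)=\langle a_1,\ldots,a_n\mid a_1^2,\ldots,a_n^2\rangle,\]
where $a_i$ is a meridian of the $i$th arc.

\begin{definition}
A \emph{pairing} of a word $x_1x_2\cdots x_M$ in the letters $a_i$ is a collection of disjoint pairs $\{i<j\}$ with $x_i=x_j$, such that no two pairs $\{i<j\}$ and $\{i'<j'\}$ satisfy $i<i'<j<j'$.
\end{definition}

\begin{theorem}\label{thm:Word}
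Let $T$ be an untangled $n$--balanced tangle, and let $x_1\cdots x_M$ be a reduced word representing $\partial D\times\{\frac12\}$. If $m$ is the largest number of pairs in a pairing of this word, then
\[w(T)=M-2m.\]
In particular, $E^2(\cF(T))=0$ whenever $M-2m<n$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:Dehn}, $w(T)$ is the least number of reflections whose product is $x_1\cdots x_M$. Dyer \cite{Dye} proved that, in any Coxeter group, this is the least number of letters that must be deleted from a reduced word to leave a word representing the identity. In a free product of groups of order two, a word represents the identity exactly when it can be emptied by cancelling adjacent equal letters. This happens exactly when it has a pairing using all of its letters, which proves the formula.

If $w(T)<n$, then the closure of $T$ has wrapping number less than $n$, and the last statement follows from (F2) and (F3).
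\end{proof}

\begin{remark}
The equality $\ell=\rho$ is special to curves embedded in the boundary, and fails for general group elements. For $g=a_1a_2a_3a_1a_2a_3$ we have $\rho(g)\leq3$. Any two of its three pairs of equal letters cross, so the argument above gives $\ell(g)=4$.
\end{remark}

\end{document}
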